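\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sdp}{\Phi_{SDP}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\vol}{vol}

\title{Tight embeddings of approximately low-dimensional\\ $\ell_2^2$ metrics into $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

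\begin{document}
\maketitle

\begin{abstract}
Deshpande, Harsha and Venkat proved that points satisfying the $\ell_2^2$ triangle inequalities embed into $\ell_1$ with average distortion at most their stable rank. Rabani and Venkat obtained $O_\eta(\sqrt r)$ when $r$ dimensions carry an $\eta$ fraction of the variance. We prove the bound $\sum_t\sigma_t^2/(\sum_t\sigma_t^4)^{1/2}\le\sqrt r/\eta$ for arbitrary demands, where the $\sigma_t$ are the singular values of the difference matrix. Our embedding is into $\ell_2$, where the bound is exactly optimal for every spectrum. We also show that no embedding into $\ell_1$ beats $\sqrt r/\eta$ by more than a constant factor, for any $r$ and any $\eta$ bounded away from $1$.

If only the $k$-th tensor powers of the points are approximately $r$-dimensional, we obtain average distortion $O(\sqrt k\,r^{1/2k})$. This contains both Goemans' $\sqrt d$ bound (on average) and the $\sqrt{\log n}$ bound of Arora, Rao and Vazirani. As a consequence, the worst integrality gap of the basic SDP for \textsc{Uniform Sparsest Cut} on graphs with $\lambda_{r+1}\ge K\sdp$ is $\Theta_K(r^{1/(2\lfloor K\rfloor)})$, for every fixed non-integer $K>1$. The best previous bound for fixed $K$ was $O(\sqrt r)$.
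\end{abstract}

\section{Introduction}

Many cut problems are approximated by first optimizing over a tractable class of finite metrics and then embedding the optimal metric into $\ell_1$. The distortion of the embedding becomes the approximation ratio. This paper determines how much distortion is needed for $\ell_2^2$ metrics that are close to being low-dimensional.

An instance of \textsc{Sparsest Cut} has a cost graph $C$ and a demand graph $D$ on the vertex set $V=[n]$, with weights $c_{ij},d_{ij}\ge0$. The task is to compute
\[
\Phi^*=\min_{S\subseteq V}\frac{\sum_{i\in S,\,j\notin S}c_{ij}}{\sum_{i\in S,\,j\notin S}d_{ij}}.
\]
In \textsc{Uniform Sparsest Cut} all demands are equal. The basic semidefinite relaxation, whose value we call $\sdp$, replaces a cut by points $x_1,\dots,x_n\in\R^d$ whose squared distances $\rho(i,j)=|x_i-x_j|^2$ satisfy the triangle inequality. We call these \emph{$\ell_2^2$ points}. Arora, Rao and Vazirani (ARV) \cite{ARV} rounded the uniform case with loss $O(\sqrt{\log n})$. Goemans (see \cite{MM}) showed that $\rho$ embeds into $\ell_2$, and so into $\ell_1$, with distortion $\sqrt d$.

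SDP solutions are seldom exactly low-dimensional. They are approximately so when the instance has few small generalized eigenvalues \cite{GS}, that is, when it has low \emph{threshold rank}. Let $M$ be the \emph{difference matrix}, with columns $\sqrt{d_{ij}}(x_i-x_j)$ and singular values $\sigma_1\ge\sigma_2\ge\cdots$. Its \emph{stable rank} is $\sr(M)=\sum_t\sigma_t^2/\sigma_1^2$.

\begin{theorem}[Deshpande, Harsha and Venkat \cite{DHV}]\label{thm:dhv}
Any $\ell_2^2$ points embed into $\ell_2$ with average distortion at most $\sr(M)$.
\end{theorem}

The authors of \cite{DHV} asked whether $\sr(M)$ can be replaced by $\sqrt{\sr(M)}$, and whether the ARV bound can be derived from a theorem of Goemans' type. Rabani and Venkat \cite{RV} obtained a square root for uniform demands and a different notion of dimension: if $r$ singular values carry an $\eta$ fraction of $\sum_t\sigma_t^2$, then the average distortion is $O_\eta(\sqrt r)$.

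\subsection{Our Results}

\begin{definition}
The points are \emph{$(r,\eta)$-dimensional} if $\sum_{t\le r}\sigma_t^2\ge\eta\sum_t\sigma_t^2$.
\end{definition}

\begin{theorem}[Spectral bound]\label{thm:spectral}
For any $\ell_2^2$ points and any demands there is a linear contraction into $\ell_2$ with average distortion at most
\[
\frac{\sum_t\sigma_t^2}{\bigl(\sum_t\sigma_t^4\bigr)^{1/2}}.
\]
This is at most $\sqrt r/\eta$ if the points are $(r,\eta)$-dimensional. For every sequence of singular values there are points and demands for which no contraction into $\ell_2$ does better.
\end{theorem}

The case $r=1$, $\eta=1/\sr(M)$ is Theorem~\ref{thm:dhv}. The case of constant $\eta$ extends \cite{RV} to arbitrary demands. Optimality for $\ell_2$ is witnessed by weighted cubes, but cubes lie in $\ell_1$, which is the target that matters for cuts. Our next result shows that $\ell_1$ is no better.

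\begin{theorem}[Optimality in $\ell_1$]\label{thm:lower}
The following hold with uniform demands.
\begin{enumerate}
\item[(a)] For all $r\ge1$ and $0<\eta<1$, there are $(r,\eta)$-dimensional $\ell_2^2$ points for which every contraction into $\ell_1$ has average distortion $\Omega\bigl((1-\eta)^2\sqrt r/\eta\bigr)$.
\item[(b)] For all $s\ge1$ and $\zeta>0$, there are $\ell_2^2$ points with $\sr(M)\le s$ for which every contraction into $\ell_1$ has average distortion at least $s-\zeta$.
\end{enumerate}
\end{theorem}

So the optimal distortion is $\Theta(\sqrt r/\eta)$ for all $r$ and all $\eta\le0.99$, and the first question of \cite{DHV} has a negative answer. One can nevertheless go below $\sqrt r$ by measuring dimension on tensor powers. Write $\hat x=x/|x|$, with $\hat0=0$.

\begin{theorem}[Tensor bound]\label{thm:tensor}
Let $x_1,\dots,x_n$ be $\ell_2^2$ points with $\sum_ix_i=0$, and let $k\ge1$ be an integer. Suppose that an orthogonal projector $\Pi$ of rank at most $r$ on $(\R^d)^{\otimes k}$ satisfies
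\[
\sum_i|x_i|^2\,|\Pi\hat x_i^{\otimes k}|^2\ge\eta\sum_i|x_i|^2 .
\]
Then, for uniform demands, there is a contraction into $\ell_2$ with average distortion $O\bigl(\sqrt k\;r^{1/2k}\,\eta^{-5/2}\bigr)$.
\end{theorem}

Taking $k=1$ and $r=d$ gives $O(\sqrt d)$. The hypothesis always holds with $r=n$ and $\eta=1$, so $k=\lceil\log n\rceil$ gives $O(\sqrt{\log n})$. The proof is short and uses no chaining, and this answers the second question of \cite{DHV}.

For \textsc{Sparsest Cut}, let $\lambda_1\le\lambda_2\le\cdots$ be the generalized eigenvalues of $(C,D)$, not counting the constant vector.

\begin{theorem}[Rounding]\label{thm:round}
Suppose $\lambda_{r+1}\ge K\sdp$, where $r\ge1$ and $K>1$.
\begin{enumerate}
\item[(a)] For arbitrary demands, $\Phi^*/\sdp\le\sqrt r\,(1-1/K)^{-1}$.
\item[(b)] For uniform demands and every integer $1\le k<K$,
\[
\Phi^*/\sdp=O\bigl(\sqrt k\;r^{1/2k}\,(1-k/K)^{-5/2}\bigr).
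\]
\end{enumerate}
A cut meeting these bounds, up to a factor arbitrarily close to $1$, can be found in randomized polynomial time.
\end{theorem}

\begin{theorem}[Integrality gap]\label{thm:gap}
Let $K>1$, let $k>K-1$ be an integer, and let $r\ge20^k$. There is an instance with uniform demands and $\lambda_{r+1}\ge K\sdp>0$ such that
\[
\Phi^*/\sdp=\Omega\bigl(\sqrt k\;r^{1/2k}\,(1-K/(k+1))^2\bigr).
\]
\end{theorem}

For fixed non-integer $K$ we may take $k=\lfloor K\rfloor$ in both theorems. The worst gap for uniform demands is therefore
\[
\Theta_K\bigl(r^{1/(2\lfloor K\rfloor)}\bigr).
\]
It is of order $\sqrt r$ for $1<K<2$, of order $r^{1/4}$ for $2<K<3$, and so on. At the other end of the range, $K=\Omega(\log r)$ gives a gap of $O(\sqrt{\log r})$. This is tight for $K=c\ln r$, for each fixed $0<c\le1/10$.

Three cases are not settled here. We do not determine the optimal $\ell_1$ distortion as $\eta\to1$, and in particular whether Goemans' $\sqrt d$ is tight for $\ell_1$ in exact dimension $d$. We do not determine the exponent of $r$ when $K$ is an integer. For arbitrary demands, our bounds on the gap match only when $K<2$.

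\subsection{Related work}

As a function of $n$, the integrality gap for general demands is $\Theta(\sqrt{\log n})$ \cite{NY,CNR}. For uniform demands, a recent preprint of OpenAI \cite{OAI} gives the lower bound $\Omega(\sqrt{\log n}/(\log\log n)^3)$.

On instances of low threshold rank, Guruswami and Sinop \cite{GS} obtain a constant factor using the Lasserre hierarchy, in time exponential in $r$. For the basic SDP, with $\delta=1-1/K$, the known ratios were $O(r/\delta^2)$ \cite{DV}, then $r/\delta$ \cite{DHV}, and $O_\delta(\sqrt r)$ for uniform demands \cite{RV}. Oveis Gharan and Trevisan \cite{OT} obtained $O(\sqrt{\log r})$ for uniform demands when $K$ is at least a constant times $\log^{2.5}r$. Theorem~\ref{thm:round} needs only $\log r$ for the same conclusion.

Theorem~\ref{thm:spectral} uses the family of linear maps introduced in \cite{DHV}, with weights chosen by an extremal argument in the spirit of Lewis \cite{Lewis}. Theorem~\ref{thm:tensor} combines the uniform smoothness of $L_p$ with interpolation against a Euclidean norm. Naor used this combination for nonlinear spectral gaps and average distortion \cite{Naor14,Naor16}.

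Our lower bounds follow the architecture of \cite{OAI}. From that paper we take the rounding of one parameter space in several charts, the pairing of a small auxiliary component with an amplified correction, the repair of triangle inequalities by exponential kernels, and the passage to uniform demands by copying vertices. The new ingredients are two charts in Kashin position, a correction obtained by Lipschitz extension, a repair at only three scales, and a cost graph with controlled spectrum. Together with a semigroup argument in the style of Ledoux \cite{Ledoux}, they remove all logarithmic losses in the dimension. We do not control the number of points, so we do not improve \cite{OAI} as a function of $n$.

\section{Preliminaries and Notation}

\paragraph*{Energies and the SDP:}
We write $|\cdot|$ for the Euclidean norm. For a scalar or vector valued $f$ on $V$, put $\cE_C(f)=\sum_{i<j}c_{ij}|f_i-f_j|^2$, and define $\cE_D$ in the same way. Then $\sdp$ is the minimum of $\cE_C(x)$ over $\ell_2^2$ points with $\cE_D(x)=1$. Points may coincide. Uniform demands are normalized as $d_{ij}=1/n^2$, so that $\cE_D(f)=\Var f$. Expectations over vertex indices are uniform and independent. Implied constants are absolute unless stated otherwise.

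\paragraph*{Embeddings and cuts:}
A map $h$ into a normed space is a \emph{contraction} if $\|h_i-h_j\|\le\rho(i,j)$ for all $i,j$. Its \emph{average distortion} is
\[
\sum_{i<j}d_{ij}\,\rho(i,j)\Big/\sum_{i<j}d_{ij}\,\|h_i-h_j\|.
\]
Finite subsets of $\ell_2$ embed isometrically into $\ell_1$, and $\ell_1$ metrics are nonnegative combinations of cut metrics. Hence a contraction into $\ell_1$ or $\ell_2$ with average distortion $\Delta$ gives
\begin{equation}\label{eq:cut}
\Phi^*\le\Delta\cdot\cE_C(x)/\cE_D(x).
\end{equation}
A cut that attains this bound, up to a factor arbitrarily close to $1$, can be found in randomized polynomial time \cite{LLR}.

\paragraph*{Generalized eigenvalues:}
The number $\lambda_{r+1}$ is the supremum of those $\lambda$ for which $\cE_C\ge\lambda\cE_D$ holds on some subspace of $\R^V$ of codimension at most $r$. The next lemma is a form of an observation in \cite{GS}.

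\begin{lemma}\label{lem:eig}
Let $\lambda\le\lambda_{r+1}$ be finite. For every $G:V\to\R^{d'}$ there is an orthogonal projector $\Pi$ of rank at most $r$ with $\cE_C((I-\Pi)G)\ge\lambda\,\cE_D((I-\Pi)G)$.
\end{lemma}
\begin{proof}
By compactness, $\cE_C\ge\lambda\cE_D$ on some subspace $W$ of codimension at most $r$. The vectors $u$ with $\ip uG\in W$ form a subspace of $\R^{d'}$ of codimension at most $r$. Let $I-\Pi$ project onto it, and sum the inequality over an orthonormal basis.
\end{proof}

\paragraph*{Key Lemma:}
We use the following fact from \cite{DV}.

\begin{lemma}\label{lem:key}
For $\ell_2^2$ points, $|\ip{x_i-x_j}{x_a-x_b}|\le\rho(i,j)$ for all $i,j,a,b$.
\end{lemma}
\begin{proof}
Twice the inner product equals $[\rho(i,b)-\rho(j,b)]+[\rho(j,a)-\rho(i,a)]$.
\end{proof}

\section{Embedding almost low-dimensional vectors}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
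Let $a,b$ range over the pairs with positive demand $d_a$ and nonzero difference vector $z_a$. For a probability distribution $\nu$ on these pairs, set $P=\sum_b\nu_bz_bz_b^T$. As in \cite{DHV}, the map $x\mapsto P^{1/2}x$ is a contraction, because Lemma~\ref{lem:key} gives
\[
|P^{1/2}(x_i-x_j)|^2=\sum_b\nu_b\ip{x_i-x_j}{z_b}^2\le\rho(i,j)^2.
\]
Put $\alpha_a=|P^{1/2}z_a|$, and choose $\nu$ to maximize the concave function $F=\sum_ad_a\alpha_a$.

Every $\alpha_a$ is positive. Otherwise, moving mass $\eps$ to $a$ would gain order $\sqrt\eps$ and lose only $O(\eps)$. We may therefore differentiate $F$ in the direction of the point mass at $b$. Optimality gives
\[
\sum_ad_a\frac{\ip{z_a}{z_b}^2}{\alpha_a}\le F\qquad\text{for every }b.
\]
Multiply by $d_b\alpha_b$, sum over $b$, and symmetrize:
\[
F^2\ge\sum_{a,b}d_ad_b\ip{z_a}{z_b}^2\cdot\frac12\Bigl(\frac{\alpha_b}{\alpha_a}+\frac{\alpha_a}{\alpha_b}\Bigr)
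\ge\sum_{a,b}d_ad_b\ip{z_a}{z_b}^2=\|M^TM\|_F^2=\sum_t\sigma_t^4.
\]
Since $\sum_ad_a|z_a|^2=\sum_t\sigma_t^2$, this is the stated bound. The bound $\sqrt r/\eta$ follows from $\sum_{t\le r}\sigma_t^2\le\sqrt r\,(\sum_t\sigma_t^4)^{1/2}$.

For optimality, take the points $(\epsilon_t\sigma_t/2)_t$ with $\epsilon\in\{\pm1\}^d$, and spread one unit of demand evenly over the antipodal pairs. Then $MM^T=\operatorname{diag}(\sigma_t^2)$. Let $\epsilon^{(t)}$ be $\epsilon$ with coordinate $t$ flipped. By Enflo's inequality \cite{Enflo}, any contraction $h$ into $\ell_2$ satisfies
\[
\E|h(\epsilon)-h(-\epsilon)|^2\le\sum_t\E|h(\epsilon)-h(\epsilon^{(t)})|^2\le\sum_t\sigma_t^4.\qedhere
\]
\end{proof}

\subsection{Application to \textsc{Sparsest Cut} with general demands}

\begin{proof}[Proof of Theorem~\ref{thm:round}(a)]
Here and in part (b) we may assume $\sdp>0$, since otherwise a threshold cut of some coordinate of the SDP solution has cost zero and positive demand. Let $x$ be an optimal solution. Lemma~\ref{lem:eig} gives a projector $\Pi$ of rank at most $r$ with $\cE_D((I-\Pi)x)\le1/K$. So the points are $(r,1-1/K)$-dimensional, and Theorem~\ref{thm:spectral} and \eqref{eq:cut} apply. The guarantee depends only on the value of $F$, so an approximate maximizer of this concave function suffices for the algorithm.
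\end{proof}

\section{Embedding vectors with almost low-dimensional tensor powers}

The embedding is the gradient of a Moreau envelope. Let $p\ge2$, and let $N(y)=\|Ty\|_{L_p}$, where $T$ is a linear map on $\R^d$. For $t>0$ define
\[
\Gamma_t(x)^2=\min_y\bigl\{t^2N(y)^2+|x-y|^2\bigr\}.
\]
Let $P_tx$ be the minimizer, and put $H_tx=x-P_tx$. Clearly $\Gamma_t$ is nondecreasing in $t$, and
\begin{equation}\label{eq:basic}
|H_tx|\le\Gamma_t(x)\le|x|,\qquad N(P_tx)\le\Gamma_t(x)/t.
\end{equation}

\begin{lemma}\label{lem:moreau}
We have $\ip{H_tx}{x}=\Gamma_t(x)^2$ and $|H_tx-H_tx'|\le t\sqrt p\,N(x-x')$.
\end{lemma}
\begin{proof}
We drop the subscript $t$. The function $\psi=t^2N^2/2$ is convex and differentiable. The $2$-uniform smoothness of $L_p$ \cite{BCL} says that
\[
\psi(y+z)\le\psi(y)+\ip{\nabla\psi(y)}z+\tfrac{p-1}2\,t^2N(z)^2.
\]
Its Moreau envelope $\phi=\Gamma^2/2$ is convex and differentiable, with $\nabla\phi(x)=Hx=\nabla\psi(Px)$ \cite{Moreau}. The first claim is Euler's identity for the $2$-homogeneous function $\phi$.

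For the second claim, bound $\phi(x'+z)$ from above using the candidate $y=Px+x'-x$:
\[
\phi(x'+z)\le\phi(x)+\ip{Hx}{x'-x+z}+\tfrac p2\,t^2N(x'-x)^2+\tfrac12|z|^2.
\]
Convexity, used twice, gives $\phi(x'+z)\ge\phi(x)+\ip{Hx}{x'-x}+\ip{Hx'}z$. Compare the two bounds at $z=Hx'-Hx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Scale so that $\E|x_i|^2=1$, and hence $\E\rho(i,j)=2$. Let $p=2k$. Let $w_b=|x_b|^2$ if $|x_b|\ge1/2$, and $w_b=0$ otherwise. Define
\[
N(y)=\bigl(\E_b\,w_b\ip y{\hat x_b}^p\bigr)^{1/p}.
\]
Then $N(y)\le|y|$. Since $x_b=\E_a(x_b-x_a)$, Lemma~\ref{lem:key} gives $N(x_i-x_j)\le2\rho(i,j)$.

Put $B=(4r/\eta)^{1/p}$, and let $L$ be the least integer with $4^L>26^4B/\eta^2$. Consider the maps
\begin{equation}\label{eq:maps}
i\mapsto|x_i|^2\qquad\text{and}\qquad i\mapsto\frac{H_tx_i}{2t\sqrt p}\quad(t=4^0,4^1,\dots,4^L).
\end{equation}
The first is a contraction because $|x_i|^2=\E_a\rho(i,a)-1$. The others are contractions by Lemma~\ref{lem:moreau}. We claim that one of these maps $h$ has $\E|h_i-h_j|>\Sigma:=1/(3\sqrt p\,4^L)$. This proves the theorem, since $2/\Sigma=O(\sqrt k\,r^{1/2k}\eta^{-5/2})$. Suppose that the claim is false.

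\emph{Step 1: the envelopes are small.} Let $\beta=\E(|x_i|^2-1)_+=\E(1-|x_i|^2)_+$. The first map shows that $\beta\le\Sigma/2$, which is less than $\eta$. Fix $t=4^l$ with $0\le l\le L$, and write $\bar H=\E H_tx_i$. By \eqref{eq:basic}, $|H_tx_i-\bar H|\le|x_i|+1$. The points are centered, so
\begin{align}
\E\,\Gamma_t(x_i)^2=\E\ip{H_tx_i-\bar H}{x_i}
&\le\E|H_tx_i-\bar H|+\E(|x_i|+1)(|x_i|-1)_+\notag\\
&\le2t\sqrt p\,\Sigma+\beta\le4^{l-L}.\label{eq:small}
\end{align}

\emph{Step 2: a projector controlled by both norms.} Let $\Lambda=\E_b\,w_b\,\hat x_b^{\otimes k}(\hat x_b^{\otimes k})^T$. If $|x_b|<1/2$ then $|x_b|^2\le(1-|x_b|^2)/3$. Hence $\Tr(\Pi\Lambda)\ge\eta-\beta/3\ge\eta/2$.

Let $Q$ project onto the eigenvectors of $\Lambda$ with eigenvalue at least $\eta/4r$. Then $\Lambda\preceq Q\Lambda+(\eta/4r)I$, so $\Tr(Q\Lambda)\ge\eta/4$. As $|Q\hat x_i^{\otimes k}|\le1$, it follows that
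\begin{equation}\label{eq:large}
\E\,|Qx_i^{\otimes k}|^{2/k}\ge\E\,|x_i|^2|Q\hat x_i^{\otimes k}|^2\ge\eta/4.
\end{equation}
We also have $Q\preceq(4r/\eta)\Lambda$. By H\"older's inequality,
\[
|Q(y_1\otimes\dots\otimes y_k)|^2\le\frac{4r}\eta\,\E_b\,w_b\prod_l\ip{y_l}{\hat x_b}^2\le\prod_l\bigl(BN(y_l)\bigr)^2.
\]
The left side is also at most $\prod_l|y_l|^2$. Now let $x=\sum_ly_l$ be any finite decomposition. Expand $x^{\otimes k}$, and bound each term by a weighted geometric mean of these two estimates. This gives
\begin{equation}\label{eq:interp}
|Qx^{\otimes k}|^{1/k}\le\sum_l|y_l|^{3/4}\bigl(BN(y_l)\bigr)^{1/4}.
\end{equation}

\emph{Step 3: interpolation.} Decompose $x$ into $y_0=H_1x$, $y_{L+1}=P_{4^L}x$, and
\[
y_l=H_{4^l}x-H_{4^{l-1}}x=P_{4^{l-1}}x-P_{4^l}x\qquad(1\le l\le L).
\]
By \eqref{eq:basic} and $N\le|\cdot|$, we have $|y_l|\le2\Gamma_{4^l}(x)$ and $N(y_l)\le5\cdot4^{-l}\Gamma_{4^l}(x)$ for $0\le l\le L$. Also $|y_{L+1}|\le2|x|$ and $N(y_{L+1})\le4^{-L}|x|$. So \eqref{eq:interp} yields
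\[
|Qx^{\otimes k}|^{1/k}\le B^{1/4}\Bigl(3\sum_{l=0}^L2^{-l/2}\,\Gamma_{4^l}(x)+2\cdot2^{-L/2}|x|\Bigr).
\]
Set $x=x_i$ and take the $L_2$ norm over $i$. By \eqref{eq:large}, \eqref{eq:small} and Minkowski's inequality,
\[
\frac{\sqrt\eta}2\le B^{1/4}\Bigl(3\sum_{l=0}^L2^{l/2-L}+2\cdot2^{-L/2}\Bigr)\le13\,(B/4^L)^{1/4}.
\]
This contradicts the choice of $L$.
\end{proof}

\subsection{Application to \textsc{Uniform Sparsest Cut} on low threshold-rank graphs}

\begin{proof}[Proof of Theorem~\ref{thm:round}(b)]
Let $x$ be a centered optimal solution, so that $\E|x_i|^2=1$. Set $G_i=|x_i|\,\hat x_i^{\otimes k}$. For $c=\ip{\hat x_i}{\hat x_j}\in[-1,1]$ we have $1-c^k\le k(1-c)$. Therefore
\[
|G_i-G_j|^2=(|x_i|-|x_j|)^2+2|x_i||x_j|(1-c^k)\le k\,\rho(i,j),
\]
and $\cE_C(G)\le k\sdp$. Lemma~\ref{lem:eig} gives a projector $\Pi$ of rank at most $r$ with $\Var((I-\Pi)G)\le k/K$. Enlarge its range to contain $\E G_i$. Then $\Pi$ has rank at most $r+1$, and $\E|\Pi G_i|^2\ge1-k/K$. Apply Theorem~\ref{thm:tensor} and \eqref{eq:cut}.

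The algorithm tries each of the maps \eqref{eq:maps}. They are computed by convex minimization in $\R^d$, and no tensor is ever formed. Values of $k$ beyond $\lceil\log(r+1)\rceil$ improve the bound by at most a constant factor and need not be used.
\end{proof}

\section{Lower bounds for embeddings into $\ell_1$}

Theorems~\ref{thm:lower} and \ref{thm:gap} both come from one family of instances.

\begin{prop}\label{prop:main}
There is an absolute constant $A\ge4$ with the following property. For all integers $m\ge2$ and $k\ge1$, and all $0<\kappa\le1/A$, there are an instance with uniform demands and $\ell_2^2$ points $x$ with $\cE_D(x)=1$ such that
\begin{enumerate}
\item[(a)] $\cE_C(x)\le1+A\kappa$;
\item[(b)] $\lambda_1\ge1$, and $\lambda_{r+1}\ge k+1$ for $r=2^k\binom{m+k}k$;
\item[(c)] $\Phi^*\ge\kappa^2\sqrt m/A$.
\end{enumerate}
\end{prop}

The vertices will be the cells of two fine partitions of Gaussian space, which we call charts. A cut that looks alike in both charts must have a long, jagged boundary in one of them. The $\ell_2^2$ metric does not pay for this jaggedness.

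\subsection{Two charts}

For $s\in\{1,2\}$ and vectors $u_{s,1},\dots,u_{s,2m}$ spanning $\R^m$, write
\[
U_s\theta=(\ip{u_{s,i}}\theta)_i,\qquad
\|\theta\|_{(s)}=\min\Bigl\{\sum_i|a_i|:\theta=\sum_ia_iu_{s,i}\Bigr\}.
\]

\begin{lemma}\label{lem:frames}
There is an absolute constant $c_0>0$ such that the two families can be chosen as follows. Each is a union of two orthonormal bases and contains no two parallel vectors. For all $\theta\in\R^m$,
\[
\|U_s\theta\|_1\ge c_0\sqrt m\,|\theta|,\qquad
\|\theta\|_{(1)}+\|\theta\|_{(2)}\ge c_0\sqrt m\,|\theta|,\qquad
\|\theta\|_{(s)}\le\sqrt m\,|\theta|.
\]
\end{lemma}
\begin{proof}
We use Szarek's volume ratio form of Kashin's theorem \cite[Lecture~4]{Ball}. It states that if a symmetric convex body $Z\subset\R^m$ contains the unit ball $B_2^m$ and $\vol Z\le R^m\vol B_2^m$, then $Z\cap OZ\subseteq8R^2B_2^m$ for some orthogonal matrix $O$.

Apply this to $Z=\sqrt m\,B_1^m$, for which $R=2$ is valid. Let the $u_{1,i}$ be the standard basis together with the columns of $O$, after a small rotation that removes any parallel pairs. This gives the first inequality for $s=1$.

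Next let $Z'=\sqrt m\operatorname{conv}(\pm u_{1,i})\supseteq Z$. The minimum defining $\|\theta\|_{(1)}$ is attained with at most $m$ nonzero coefficients. So $Z'$ is covered by $\binom{2m}m$ images of $Z$ under matrices with unit columns. By Hadamard's inequality, $\vol Z'\le4^m\vol Z$. Apply the theorem to $Z'$ with $R=8$ to get $O'$, and set $u_{2,i}=O'u_{1,i}$. This gives the second inequality and preserves the first. The third follows by expanding $\theta$ in an orthonormal basis.
\end{proof}

Fix a mesh $0<\tau<1$. Chart $s$ partitions $\R^m$ into \emph{cells} according to the value of $\tau\lfloor U_s\theta/\tau\rfloor\in\tau\mathbb Z^{2m}$. Let $\mathcal V$ be the countable set of cells with nonempty interior, taken from the two charts disjointly. A cell $v$ has a label $q_v\in\tau\mathbb Z^{2m}$, and we fix a point $\theta_v$ in its interior.

Let $v_s(\theta)$ be the cell of chart $s$ that contains $\theta$. For a function $f$ on $\mathcal V$, write $f_s(\theta)=f(v_s(\theta))$. Let $\mu$ be the law of $v_s(\theta)$ when $s$ is uniform and $\theta$ is a standard Gaussian vector.

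If two cells $v,w$ of one chart share a facet, let $\omega(v,w)$ be the integral of the Gaussian density over that facet. For all other pairs put $\omega(v,w)=0$. There are $4m$ families of parallel hyperplanes, each of total weight at most $1+1/\tau$. Thus
\begin{equation}\label{eq:weight}
\sum_{\{v,w\}}\omega(v,w)\le8m/\tau.
\end{equation}

\begin{lemma}\label{lem:iso}
Let $f:\mathcal V\to\{0,1\}$ be constant outside a finite set, and let $\Per f=\sum_{\{v,w\}}\omega(v,w)|f(v)-f(w)|$. Then
\[
\Var_\mu f=O\Bigl(\frac{\Per f}{\sqrt m}+\E(f_1-f_2)^2\Bigr).
\]
\end{lemma}
\begin{proof}
Let $T_tg(\theta)=\E\,g(e^{-t}\theta+\sqrt{1-e^{-2t}}\,\theta')$, with $\theta'$ Gaussian, be the Ornstein--Uhlenbeck semigroup. We use two standard facts about bounded functions $g$ \cite{BGL}:
\[
\Var g=2\int_0^\infty\E|\nabla T_tg|^2\,dt,\qquad
|\nabla T_tg|\le b(t)\|g\|_\infty,\quad\text{where } b(t)=\frac{e^{-t}}{\sqrt{1-e^{-2t}}}.
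\]
Note that $\int_0^\infty b=\pi/2$. Let $W_s=\nabla T_tf_s$, and let $k_t(\theta,y)$ be the transition density. Since $\nabla_\theta k_t=-e^{-t}\nabla_yk_t$, the divergence theorem gives
\[
W_s(\theta)=e^{-t}\sum_F\pm u_F\int_Fk_t(\theta,y)\,dy.
\]
Here $F$ ranges over the facets of chart $s$ across which $f$ changes, and the normal $u_F$ is one of the $u_{s,i}$. The average of $k_t(\theta,y)$ over Gaussian $\theta$ is the Gaussian density at $y$. Hence $\E\|W_1\|_{(1)}+\E\|W_2\|_{(2)}\le\Per f$.

By Lemma~\ref{lem:frames}, at every point,
\[
c_0|W_1|\le\frac{\|W_1\|_{(1)}+\|W_2\|_{(2)}}{\sqrt m}+|W_1-W_2|.
\]
Multiply by $|W_1|$. Use $|W_1|\le b(t)$ on the first term and the AM--GM inequality on the second:
\[
\frac{c_0}2\,\E|W_1|^2\le\frac{b(t)\Per f}{\sqrt m}+\frac1{2c_0}\,\E|W_1-W_2|^2.
\]
Integration over $t$ gives $\frac{c_0}2\Var f_1\le\pi\Per f/\sqrt m+\frac1{2c_0}\Var(f_1-f_2)$. Finally,
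\[
\Var_\mu f\le\E_\mu(f-\E f_1)^2\le\tfrac32\Var f_1+\E(f_1-f_2)^2.\qedhere
\]
\end{proof}

\subsection{The $\ell_2^2$ metric}

On a large scale the metric will resemble a Hamming cube whose bits have been softened. Put
\[
\chi(a)=\min\Bigl\{1,\max\Bigl\{0,\frac12+\frac a{2\kappa}\Bigr\}\Bigr\},\qquad
\rho_0(\theta,\theta')=\frac1m\sum_{j=1}^m|\chi(\theta_j)-\chi(\theta'_j)|.
\]
On a small scale it will be bounded by a multiple of
\[
\ell(v,w)=\frac{\|q_v-q_w\|_1}{c_0\kappa m}\quad\text{within a chart},\qquad\ell(v,w)=\infty\quad\text{across charts}.
\]
Distinct cells have $\ell\ge\ell_0:=\tau/(c_0\kappa m)$, with equality when they share a facet.

\begin{lemma}\label{lem:metric}
Fix $m$, $\kappa$, and $\eps>0$ with $1/\eps$ an integer. For all sufficiently small $\tau$ there is a function $\rho$ on $\mathcal V\times\mathcal V$ whose restriction to every finite set is an $\ell_2^2$ metric, such that
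\begin{enumerate}
\item[(i)] $|\rho(v_s(\theta),v_{s'}(\theta'))-\rho_0(\theta,\theta')|\le50\eps$ for all $s,s'$ and almost all $\theta,\theta'$;
\item[(ii)] $\rho(v,w)\le121\,\ell_0$ whenever $v$ and $w$ share a facet.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof only, $O(\cdot)$ may depend on $m,\kappa,\eps$. It never depends on $\tau$ or on the cells. Let $\|\theta\|_*=|\theta|/(\kappa\sqrt m)$. Lemma~\ref{lem:frames} gives
\begin{equation}\label{eq:dom}
\|\theta\|_*\le\frac{\|U_s\theta\|_1}{c_0\kappa m},\qquad\text{and hence}\qquad\|\theta_v-\theta_w\|_*\le\ell(v,w)+2m\ell_0.
\end{equation}

\emph{Step 1: a common embedding.} For $a\in[0,1]$ define $\psi(a)\in\R^{1/\eps}$ by
\[
\psi(a)_l=\sqrt\eps\,\min\{1,(a/\eps-l+1)_+\},
\]
and put $\Psi(\theta)=m^{-1/2}(\psi(\chi(\theta_j)))_{j\le m}$. The coordinates of $|\psi(a)-\psi(a')|/\sqrt\eps$, with the absolute value taken entrywise, lie in $[0,1]$ and sum to $|a-a'|/\eps$. At most two of them are fractional. Therefore
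\begin{equation}\label{eq:Psi}
\rho_0(\theta,\theta')-\frac\eps2\le|\Psi(\theta)-\Psi(\theta')|^2\le\min\Bigl\{\rho_0(\theta,\theta'),\frac{\|\theta-\theta'\|_*^2}\eps\Bigr\}.
\end{equation}
Let $Y=\{0,\eps,\dots,1\}^m$, and let $\Psi_y=m^{-1/2}(\psi(y_j))_j$ for $y\in Y$. Round each $\chi(\theta_j)$ independently to a neighboring multiple of $\eps$, preserving its mean. Let $p(\theta)\in\R^Y$ be the law of the result. Then $p$ is Lipschitz, and $\Psi(\theta)=\sum_yp_y(\theta)\Psi_y$. The function
\[
g_y(\theta)=\ip{\Psi(\theta)}{\Psi_y}=\frac1m\sum_j\min\{\chi(\theta_j),y_j\}
\]
is $1$-Lipschitz for $\|\cdot\|_*$.

\emph{Step 2: a correction in each chart.} For a cell $v$ of chart $s$, define $\xi(v)\in\R^Y$ by the Lipschitz extension formula
\[
g_y(\theta_v)+\xi_y(v)=\inf_\theta\Bigl\{g_y(\theta)+\frac{\|q_v-U_s\theta\|_1}{c_0\kappa m}\Bigr\}.
\]
As a function of $v$, the right side is $1$-Lipschitz for $\ell$. By \eqref{eq:dom} it would equal $g_y(\theta_v)$ if $q_v$ were replaced by $U_s\theta_v$. Hence $|\xi(v)|=O(\tau)$. Now put $t=\tau^{3/4}$ and
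\[
\phi(v)=\bigl(\Psi(\theta_v),\ \tau^{1/4}p(\theta_v)+\tau^{-1/4}\xi(v)\bigr).
\]
By \eqref{eq:dom} and \eqref{eq:Psi},
\begin{equation}\label{eq:phi}
|\phi(v)-\phi(w)|=O(\ell(v,w)+t).
\end{equation}

\emph{Step 3: the triangle inequality nearly holds.} Take distinct cells $v_0,v_1,v_2$, ordered so that $\alpha=\ell(v_0,v_1)\le\beta=\ell(v_0,v_2)$. Write $\Delta_iX=X(v_i)-X(v_0)$, where $\Psi$, $p$ and $g_y$ are evaluated at the points $\theta_v$. Let $I=\ip{\Delta_1\phi}{\Delta_2\phi}$. For $b>0$ let
\[
S_b=\frac{\min\{\alpha,b\}\min\{\beta,b\}}b=\min\Bigl\{b,\ \alpha,\ \frac{\alpha\beta}b\Bigr\}.
\]
We claim that, for small $\tau$,
\begin{equation}\label{eq:defect}
-I\le5\,(S_{\ell_0}+S_t+S_\eps).
\end{equation}
Expanding the inner product gives
\begin{equation}\label{eq:expand}
I=\ip{\Delta_1\Psi}{\Delta_2\Psi}+\ip{\Delta_1\xi}{\Delta_2p}+\ip{\Delta_1p}{\Delta_2\xi}+\tau^{1/2}\ip{\Delta_1p}{\Delta_2p}+O(\tau^{3/2}).
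\end{equation}
Since $\alpha\ge\ell_0$, we have $\tau=O(\alpha)$. So \eqref{eq:dom} gives $|\Delta_1p|=O(\min\{\alpha,1\})$ and $|\Delta_2p|=O(\min\{\beta,1\})$. We also have $\|\Delta_2p\|_1\le2$ and
\begin{equation}\label{eq:bary}
\ip{\Delta_1\Psi}{\Delta_2\Psi}=\sum_y(\Delta_2p_y)(\Delta_1g_y).
\end{equation}
There are three cases.
\begin{itemize}
\item \emph{$\beta\le t$.} By \eqref{eq:phi}, $|I|=O(\tau^{3/2})\le\ell_0=S_{\ell_0}$.

\item \emph{$\alpha\le t<\beta$.} By \eqref{eq:bary}, the first two terms of \eqref{eq:expand} add up to $\sum_y(\Delta_2p_y)\,\Delta_1(g_y+\xi_y)$. By Step 2, this is at most $2\alpha$ in absolute value. The other terms are $O(\tau^{1/2}\alpha)$. So $|I|\le3\alpha=3S_t$.

\item \emph{$t<\alpha$.} Now \eqref{eq:dom} gives $\|\theta_{v_1}-\theta_{v_0}\|_*\le2\alpha$ and $\|\theta_{v_2}-\theta_{v_0}\|_*\le2\beta$. We bound $-\ip{\Delta_1\Psi}{\Delta_2\Psi}$ in three ways. It is at most $\eps/2$, by \eqref{eq:Psi} and the triangle inequality for $\rho_0$. It is at most $4\alpha$, by \eqref{eq:bary}. It is at most $4\alpha\beta/\eps$, by \eqref{eq:Psi} and Cauchy--Schwarz. So it is at most $4S_\eps$. The other terms of \eqref{eq:expand} are $O(\tau)+O(\tau^{1/2})S_\eps$, which is at most $t+S_\eps=S_t+S_\eps$.
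\end{itemize}
This proves \eqref{eq:defect}.

\emph{Step 4: repair.} Let $R_b(v,w)=b(1-e^{-\ell(v,w)/b})$. The kernel $e^{-\ell/b}$ is block diagonal over the two charts. Each block is a product of positive semidefinite kernels of the form $e^{-c|a-a'|}$. Hence $R_b$ is a squared Euclidean distance on every finite set. From $\ell(v_1,v_2)\le\alpha+\beta$ we get
\[
R_b(v_0,v_1)+R_b(v_0,v_2)-R_b(v_1,v_2)\ge b(1-e^{-\alpha/b})(1-e^{-\beta/b})\ge S_b/4.
\]
The corresponding expression for the squared distances of $\phi$ equals $2I$. By \eqref{eq:defect},
\[
\rho(v,w)=|\phi(v)-\phi(w)|^2+40\bigl(R_{\ell_0}+R_t+R_\eps\bigr)(v,w)
\]
satisfies every triangle inequality.

Property (ii) follows from \eqref{eq:phi} and $R_b\le\ell$. Property (i) follows from \eqref{eq:Psi} and $R_b\le b$, because cells have diameter $O(\tau)$ and the second component of $\phi$ is $O(\tau^{1/4})$.
\end{proof}

\subsection{The cost graph}

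\begin{proof}[Proof of Proposition~\ref{prop:main}]
Choose $\eps\le\kappa/((k+1)m)$, and take $\tau$ and $\rho$ from Lemma~\ref{lem:metric}. We first build an instance on $\mathcal V$ with $\Var_\mu$ in place of $\cE_D$.

Let $\mathcal P_0$ be the trivial partition of $\R$. For $1\le l\le k$, let $\mathcal P_l$ be obtained by cutting $\R$ at the multiples of $\kappa2^{2-l}$ that lie in $[-\kappa,\kappa]$. These partitions are nested, and $\mathcal P_l$ has at most $2^l$ parts. Obtain $\theta^{j,l}$ from $\theta$ by resampling $\theta_j$ from the Gaussian law conditioned on its part of $\mathcal P_l$. Define
\begin{align*}
\cE(f)={}&\kappa^2\sum_{\{v,w\}}\omega(v,w)(f(v)-f(w))^2+(k+1)\sqrt m\;\E(f_1-f_2)^2\\
&+\frac12\sum_{j=1}^m\sum_{l=0}^k\E_{s,\theta}\bigl(f_s(\theta)-f_s(\theta^{j,l})\bigr)^2.
\end{align*}
This is the energy of a graph on $\mathcal V$ with nonnegative weights and finite total weight.

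\emph{Cuts.} For $f$ as in Lemma~\ref{lem:iso}, the first two terms give $\cE(f)=\Omega(\kappa^2\sqrt m)\Var_\mu f$.

\emph{Spectrum.} Let $E_l$ be Gaussian conditional expectation on $\mathcal P_l$. The operator $\sum_{l=0}^k(I-E_l)$ vanishes on constants. For $1\le l\le k$ it has eigenvalue $l$ with multiplicity at most $2^l$. On the orthogonal complement of these eigenspaces it equals $k+1$.

The third term of $\cE$ is the quadratic form of the sum of $m$ copies of this operator, one for each coordinate. The eigenvalues of the sum are integers, and only the constants have eigenvalue $0$. The eigenspaces with eigenvalue at most $k$ have total dimension at most
\[
\sum_{l_1+\dots+l_m\le k}2^{l_1+\dots+l_m}\le2^k\binom{m+k}k=r.
\]
Split $f_s(\theta)$ into its even and odd parts under exchange of the two charts. The second term of $\cE$ is at least $k+1$ times the squared norm of the odd part. The third term is additive over the two parts. Hence $\cE\ge\Var_\mu$ for all $f$, and $\cE\ge(k+1)\Var_\mu$ on a subspace of codimension at most $r$.

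\emph{SDP value.} Replace each $(f(v)-f(w))^2$ by $\rho(v,w)$. By \eqref{eq:weight} and (ii), the first term of $\cE$ becomes $O(\kappa)$. By (i) and the choice of $\eps$, the second term becomes $O(\kappa)$, and we may replace $\rho$ by $\rho_0$ in the third with error $O(\kappa)$.

The random variable $\chi(\theta_j)$ is a fair bit except on an event of probability $O(\kappa)$. So the expected change of $\chi(\theta_j)$ under resampling is $\frac12+O(\kappa)$ for $l=0$. It is $O(\kappa2^{-l})$ for $l\ge1$. The total cost is therefore $\frac14+O(\kappa)$. The variance becomes $\frac12\E_{\mu\times\mu}\rho=\frac14+O(\kappa)$. Their ratio is $1+O(\kappa)$.

\emph{Passing to a finite uniform instance.} Take a finite set $V'\subset\mathcal V$, and let $\pi:\mathcal V\to V'$ be the identity on $V'$ and constant elsewhere. Push $\mu$ and the edge weights forward under $\pi$, and call the new measure $\mu'$. A function $f$ on $V'$ has the same energy and variance as $f\circ\pi$, so the cut bound and both spectral bounds persist. Since $\rho$ is bounded and the weights are summable, the SDP ratio is still $1+O(\kappa)$ when $V'$ is large enough.

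Choose positive integers $n_v$ with sum $n$ such that $n_v/n$ is within a factor $1+\kappa$ of $\mu'(v)$. Replace $v$ by $n_v$ copies, all placed at the same point. One principal copy inherits the edges of $v$. Every other copy is joined to it by an edge of weight $W$. The SDP ratio remains $1+O(\kappa)$.

For a function $f$ on the copies, let $\bar f$ take the value of the principal copy. The new energy is $\cE(\bar f)+W\sum_i(f_i-\bar f_i)^2$, whereas
\[
\Var f\le(1+\kappa)^2\Var_{\mu'}\bar f+(1+1/\kappa)\sum_i(f_i-\bar f_i)^2.
\]
For large $W$, the three lower bounds thus hold with the loss of a factor $(1+\kappa)^2$. Multiply all costs by $(1+\kappa)^2$, and scale the points so that $\cE_D(x)=1$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Proposition~\ref{prop:main} with $\kappa=(1-K/(k+1))/A$ and $m=\lfloor kr^{1/k}/10\rfloor$. Then $m\ge2k$, so $2^k\binom{m+k}k\le(3em/k)^k\le r$. Hence $\lambda_{r+1}\ge k+1$. Moreover
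\[
1\le\lambda_1\le\sdp\le2-\frac K{k+1}\le\frac{k+1}K.
\]
Thus $\lambda_{r+1}\ge K\sdp$, and $\Phi^*/\sdp\ge\kappa^2\sqrt m/(2A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a family $X$ of $\ell_2^2$ points of variance $1$, let $\spr X$ be the supremum of $\frac12\E\|h_i-h_j\|_1$ over all contractions $h$ into $\ell_1$. The least average distortion of $X$ is $1/\spr X$.

Let $X_{m,\kappa}$ be the points of Proposition~\ref{prop:main} with $k=1$. By \eqref{eq:cut},
\[
\spr X_{m,\kappa}\le\frac{2A}{\kappa^2\sqrt m}.
\]
Lemma~\ref{lem:eig} gives a projector $\Pi$ of rank at most $2(m+1)$ with $\cE_C((I-\Pi)x)\ge2\cE_D((I-\Pi)x)$. Since $\lambda_1\ge1$, we also have $\cE_C(\Pi x)\ge\cE_D(\Pi x)$. Adding the two inequalities gives $\cE_D((I-\Pi)x)\le A\kappa$. So $X_{m,\kappa}$ is $(2(m+1),1-A\kappa)$-dimensional.

Given families $X,X'$ of variance $1$ and $0<w\le1$, form all the points $(\sqrt w\,x,\sqrt{1-w}\,x')$ with $x\in X$ and $x'\in X'$. They are $\ell_2^2$ points of variance $1$. If $X$ is $(r,\eta')$-dimensional, they are $(r,w\eta')$-dimensional. Changing one factor at a time shows that their $\spr$ is at most $w\spr X+\spr X'$. Take $X'=X_{m',1/A}$ with $m'$ large, so that $\spr X'$ is as small as we wish.

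For (b), let $X$ consist of two points, so that $\spr X=1$, and take $w=1/s$. The product is $(1,1/s)$-dimensional, which means $\sr(M)\le s$. Its least average distortion is at least $s-\zeta$ for large $m'$. With $s=1/\eta$, this also proves (a) for $r<6$.

For (a) with $r\ge6$, take $X=X_{m,\kappa}$ with $m=\lfloor r/2\rfloor-1$ and $\kappa=(1-\eta)/(2A)$. Take $w=2\eta/(1+\eta)$. The product is $(r,\eta)$-dimensional, and its $\spr$ is $O\bigl(\eta/((1-\eta)^2\sqrt r)\bigr)$.
\end{proof}

\end{document}
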